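\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm,enumitem,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}

\newcommand{\tb}{\textbf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\leB}{\leq_B}
\newcommand{\simB}{\sim_B}

\begin{document}
\title{Cancellation for Borel reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kechris and Macdonald showed that the countable Borel equivalence relations, taken up to Borel bireducibility, form a cardinal algebra, and they derived from this several laws for direct sums. We determine which of these laws hold for arbitrary Borel equivalence relations.

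Cancellation holds for bireducibility: if $nE \simB nF$ then $E \simB F$, even when $E,F$ are analytic. The dichotomy for integer multiples holds as well.

Cancellation fails for reducibility. There are Borel equivalence relations with $\aleph_0 E \leB 2F$ and $E \not\leB F$. In fact, inequalities of the form $mE \leB nF$ imply no further inequalities between finite multiples except the obvious ones. We prove this by translating an arbitrary Borel matching problem into a reducibility problem.

Finally, interpolation, the existence of least upper bounds for increasing sequences, and Tarski's refinement axiom all fail. In particular, the bireducibility types of Borel equivalence relations do not form a cardinal algebra.
\end{abstract}

\section{Introduction}

\subsection{Direct sums of equivalence relations}

Let $E,F$ be equivalence relations on standard Borel spaces $X,Y$. A \tb{Borel reduction} of $E$ to $F$ is a Borel map $h\colon X\to Y$ with $x E x' \iff h(x) F h(x')$. We write $E\leB F$ if there is one, $E\simB F$ if $E\leB F\leB E$, and $E<_B F$ if $E\leB F\not\leB E$. A Borel equivalence relation is \tb{countable} if its classes are countable, and \tb{reducible to countable} if it has a Borel reduction to a countable one.

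The \tb{direct sum} $\bigoplus_k E_k$ of countably many equivalence relations is their disjoint union. For $1\le n\le\aleph_0$, we let $nE$ be the direct sum of $n$ copies of $E$. It lives on $n\times X$, where $n$ is identified with $\{i\in\N : i<n\}$.

For countable Borel equivalence relations, sums obey the classical laws of choiceless cardinal arithmetic.

\begin{thm}[Kechris--Macdonald \cite{KM}]\label{thm:KM}
The following hold within the class of countable Borel equivalence relations, for every finite $n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $nE\simB nF$, then $E\simB F$.
\item Either $E<_B 2E<_B 3E<_B\cdots$ or $E\simB 2E\simB 3E\simB\cdots$.
\item If $nE\leB nF$, then $E\leB F$.
\item Every sequence $E_0\leB E_1\leB\cdots$ has a least upper bound.
\item If $E_k\leB F_l$ for all $k,l\in\N$, then there is $H$ with $E_k\leB H\leB F_l$ for all $k,l$.
\end{enumerate}
\end{thm}

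These statements all follow from the fact that the $\simB$-types of countable Borel equivalence relations form a cardinal algebra in the sense of Tarski \cite{Ta}, whose natural order is $\leB$. The only axiom of cardinal algebras that we will refer to is \tb{refinement}: if $E\oplus F\simB\bigoplus_k H_k$, then there are $E_k,F_k$ with
\[
E\simB\bigoplus_k E_k,\qquad F\simB\bigoplus_k F_k,\qquad H_k\simB E_k\oplus F_k .
\]

The argument of \cite{KM} needs the saturation of the range of a reduction to be Borel, and it needs to invert the reduction on that set. In general the range is only analytic, and inverting a reduction is a uniformization problem that may have no Borel solution. Hjorth \cite{H} exploited this to find a Borel equivalence relation which is reducible to countable but not bireducible with any countable Borel equivalence relation. The following is thus left open by \cite{KM}, and to our knowledge none of its parts has been settled.

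\begin{prob}\label{prob:main}
Which of (i)--(v) hold in the class of all Borel equivalence relations? Do the $\simB$-types of this class form a cardinal algebra?
\end{prob}

We give a complete answer: (i) and (ii) hold, (iii)--(v) fail, and the types do not form a cardinal algebra.

\subsection{Division and absorption}

The positive results do not even require the equivalence relations to be Borel.

\begin{thm}\label{thm:division}
Let $E,F$ be analytic equivalence relations on standard Borel spaces and let $n\ge1$ be finite.
\begin{enumerate}[label=(\arabic*)]
\item If $nE\simB nF$, then $E\simB F$.
\item If $(n+1)E\leB nE$, then $\aleph_0E\leB E$.
\end{enumerate}
\end{thm}

Part (2) gives (ii). We prove Theorem~\ref{thm:division} in Section~\ref{sec:division}. The point is that reductions going both ways can be iterated. Poincar\'e recurrence then provides a substitute for their inverses, up to an error that can be absorbed.

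\subsection{Failure of cancellation}

With a reduction in one direction only, the situation is as bad as it can be. Inequalities $mE\leB nF$ can be added together, and they can be weakened by lowering $m$ or raising $n$. Nothing else is true in general. Below $0\cdot\aleph_0=0$.

\begin{thm}\label{thm:multiples}
Let $(m_j,n_j)_{j\in J}$ be a nonempty countable family with $1\le m_j,n_j\le\aleph_0$. There are Borel equivalence relations $E,F$, both reducible to countable, such that $m_jE\leB n_jF$ for all $j$, and such that for finite $m,n\ge1$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $mE\leB nF$;
\item there are $t_j\in\N$ with $m\le\sum_j t_jm_j$ and $\sum_j t_jn_j\le n$.
\end{enumerate}
\end{thm}

Taking the single pair $(\aleph_0,2)$, or the pairs $(s,s)$ for $s\in S$, we obtain:

\begin{cor}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item There are Borel equivalence relations with $\aleph_0E\leB2F$ and $E\not\leB F$.
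\item If $S$ is a nonempty set of positive integers closed under addition, then there are Borel equivalence relations with $\{n\in\N\setminus\{0\} : nE\leB nF\}=S$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:multiples} rests on a transfer principle. Given $G\subseteq A\times V$, an \tb{$\bm{(m,n)}$-matching} of $G$ is an injection $\varphi\colon m\times A\to n\times V$ such that $\varphi(i,a)\in n\times G_a$ for all $i,a$. Here $G_a=\{v:(a,v)\in G\}$.

\begin{thm}\label{thm:transfer}
Let $A,V$ be standard Borel spaces and let $G\subseteq A\times V$ be Borel with nonempty countable sections $G_a$. There are Borel equivalence relations $E,F$, both reducible to countable, such that for all $1\le m,n\le\aleph_0$,
\[
mE\leB nF\iff G\text{ has a Borel $(m,n)$-matching.}
\]
\end{thm}

We prove Theorem~\ref{thm:transfer} in Section~\ref{sec:transfer} and Theorem~\ref{thm:multiples} in Section~\ref{subsec:multiples}.

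\subsection{Upper bounds and refinement}

The same construction disposes of the remaining laws. The proof of the next theorem is in Section~\ref{subsec:order}.

\begin{thm}\label{thm:order}
In the class of Borel equivalence relations:
\begin{enumerate}[label=(\arabic*)]
\item There are $E_0,E_1\leB F_0,F_1$ for which no $H$ satisfies $E_0,E_1\leB H\leB F_0,F_1$.
\item There is a sequence $E_0\leB E_1\leB\cdots$ with no least upper bound.
\item Refinement fails.
\end{enumerate}
All of the counterexamples are reducible to countable.
\end{thm}

\subsection{Remarks on the method}

Our counterexamples use the idea behind the anti-dichotomy theorem of Kechris and Wolman for invariant uniformization \cite[Theorem~1.12]{KW}. They place an ergodic equivalence relation over each value of a parameter. An invariant Borel choice is almost everywhere constant on each fiber, so a measure quantifier turns it into a Borel function of the parameter. In this way an ordinary uniformization problem with no Borel solution yields an invariant one. We apply this to the choice that a reduction makes among the summands of its target.

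The coding of uniformization problems by sums of superrigid actions goes back to Adams and Kechris \cite{AK}. The closest earlier construction is that of Hjorth \cite{H}, and Theorem~\ref{thm:order}(3) is an elaboration of it. We also need fibers that cannot hold two copies of themselves. The first such countable Borel equivalence relations are due to Thomas \cite{Th1}, and our use of Popa's theorem to produce them follows a standard pattern, see \cite{Th2}. The step that ties reductions to a prescribed graph is a diagonal argument which deletes at most one summand over each parameter.

Regular bipartite Borel graphs without Borel perfect matchings were found by Laczkovich \cite{L} in degree $2$ and by Marks \cite{M} in every degree. The games in Section~\ref{subsec:multiples} adapt Marks's determinacy method, see also \cite{BCG}.

Our examples depend on analytic sets that are not Borel, and we do not know the answer to the following.

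\begin{prob}
Does $2E\leB2F$ imply $E\leB F$ when $E,F$ are $K_\sigma$ equivalence relations?
\end{prob}

\section{Division and absorption}\label{sec:division}

All equivalence relations in this section are analytic. A \tb{piece} of $F$ is an $F$-invariant Borel set, which we identify with the restriction of $F$ to that set. We write $y\equiv y'$ for equivalence when the relation is clear from context.

\subsection{Paradoxical pieces}

\begin{lem}\label{lem:separation}
If $h$ is a Borel reduction of $E$ to $F$, then every piece of $E$ is the $h$-preimage of a piece of $F$.
\end{lem}

\begin{proof}
Let $S$ be a piece of $E$. The $F$-saturations of $h(S)$ and $h(X\setminus S)$ are disjoint invariant analytic sets, so an invariant Borel set separates them \cite[14.14]{K}.
\end{proof}

Call $P$ \tb{paradoxical} if $\aleph_0P\leB P$.

\begin{lem}\label{lem:paradoxical}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
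\item Suppose $r$ is a Borel reduction of $P$ to itself and $\lambda\colon P\to\N$ is an invariant Borel function with $\lambda(r(y))>\lambda(y)$ for all $y$. Then $P$ is paradoxical.
\item A countable union of paradoxical pieces of $F$ is paradoxical.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $N(l,k)\in\N$, for $l,k\in\N$, so that the intervals $[N(l,k),N(l,k)+k]$ are pairwise disjoint. Put
\[
h(l,y)=r^{N(l,\lambda(y))}(y).
\]
This is a Borel map which sends $\aleph_0P$-equivalent points to equivalent points. Suppose $h(l,y)\equiv h(l',y')$, and let the two exponents be $N\ge N'$. Then $r^{N-N'}(y)\equiv y'$, so $N-N'\le\lambda(y')$. Hence the two intervals meet, and $(l,\lambda(y))=(l',\lambda(y'))$. Thus $N=N'$ and $y\equiv y'$.

(2) Let $P=\bigcup_iP_i$, and let $\sigma_i$ be a Borel reduction of $\aleph_0P_i$ to $P_i$. For $y\in P$ let $d(y)$ be the least $i$ with $y\in P_i$. Fix an injection $\langle\cdot\rangle\colon\N^{<\N}\to\N$. Given $(l,y)\in\N\times P$, define $y_0=y$ and
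\[
y_{k+1}=\sigma_{d(y_k)}\big(\langle l,d(y_0),\dots,d(y_k)\rangle,\,y_k\big).
\]
Since $d(y_{k+1})\le d(y_k)$, there is a least $k$ with $d(y_{k+1})=d(y_k)$. Let $h(l,y)=y_{k+1}$ for this $k$.

The map $h$ is Borel, and the class of $h(l,y)$ depends only on $l$ and the class of $y$. Conversely, the class of $h(l,y)$ determines $d(y_k)$. As $\sigma_{d(y_k)}$ is a reduction, it then determines the tuple $(l,d(y_0),\dots,d(y_k))$ and the class of $y_k$. Knowing this tuple, we recover the classes of $y_{k-1},\dots,y_0$ in turn. So $h$ reduces $\aleph_0P$ to $P$.
\end{proof}

\begin{prop}\label{prop:small}
For equivalence relations $H,F$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $H\leB P$ for some paradoxical piece $P$ of $F$;
\item $H\oplus F\leB F$;
\item $H\oplus nF\leB nF$ for some finite $n\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
If (a) holds then $H\oplus P\leB P$, and adding the complement of $P$ to both sides gives (b). Clearly (b) implies (c).

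Assume (c). Fix a reduction witnessing it, and let $u$ be its restriction to $nF$. By Lemma~\ref{lem:separation} there is a piece $L_0$ of $nF$ whose preimage is the domain of $H$. Thus $H\leB L_0$ and $u^{-1}(L_0)=\emptyset$. Using the lemma again, choose pieces $L_{k+1}$ recursively with $u^{-1}(L_{k+1})=L_k$. We may take them pairwise disjoint, since removing $L_0\cup\dots\cup L_k$ from $L_{k+1}$ does not change its preimage. Let $L=\bigcup_kL_k$, and let $\lambda(y)=k$ for $y\in L_k$.

For $j<n$, let $M_j$ be the set of $y\in L\cap(\{j\}\times Y)$ such that $u^k(y)\in\{j\}\times Y$ for infinitely many $k$. This is a piece, and every point of $M_j$ returns to $M_j$ under $u$. The first return map is a reduction of $M_j$ to itself. Indeed, if $u^k(y)\equiv u^{k'}(y')$, where $k\ge k'\ge1$ are the first return times of $y,y'$, then $u^{k-k'}(y)\equiv y'\in M_j$, which forces $k=k'$ and $y\equiv y'$. The first return map increases $\lambda$, so $M_j$ is paradoxical by Lemma~\ref{lem:paradoxical}(1). Viewing each $M_j$ as a piece of $F$, their union $P$ is paradoxical by Lemma~\ref{lem:paradoxical}(2).

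As $n$ is finite, each $y\in L_0$ has a least $k$ with $u^k(y)\in\bigcup_jM_j$. The map $y\mapsto(k,u^k(y))$ reduces $L_0$ to $\aleph_0\bigoplus_jM_j$. Therefore $H\leB L_0\leB\aleph_0P\leB P$.
\end{proof}

We say that $H$ is \tb{$\bm F$-small} if these conditions hold. By (a) and Lemma~\ref{lem:paradoxical}(2), a countable direct sum of $F$-small equivalence relations is $F$-small. So is anything that reduces to an $F$-small equivalence relation.

\subsection{Proof of Theorem~\ref{thm:division}}

For (2), the hypothesis says that $E$ is $E$-small. Then $\aleph_0E$ is $E$-small, so it reduces to $E$.

For (1), it suffices by symmetry to show that $E\leB F$. Below ``small'' means $F$-small. Write $S\lesssim S'$ if $S\leB S'\oplus H$ for some small $H$, and $S\approx S'$ if $S\lesssim S'\lesssim S$. These relations are transitive and are preserved by countable direct sums. If $S\lesssim S'$ and $S'$ is small, then $S$ is small.

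Let $T=nE\oplus nF$, which lives on $(n\times X)\sqcup(n\times Y)$. Note that $T\simB2nF$.

\begin{claim}\label{claim:recurrence}
If $w$ is a Borel reduction of $T$ to itself and $S$ is a piece of $T$, then $w^{-1}(S)\approx S$.
\end{claim}

\begin{proof}
Clearly $w^{-1}(S)\leB S$. Let $W$ be the piece consisting of all $y$ such that $w^k(y)\notin S$ for every $k\ge1$. Then $w(W)\subseteq W\setminus S$. So the identity on $S\cap W$ and the map $w$ on $W$ together reduce $(S\cap W)\oplus W$ to $W$. Adding the complement of $W$ gives $(S\cap W)\oplus T\leB T$. Hence $S\cap W$ is small, by Proposition~\ref{prop:small}(c).

For $y\in S\setminus W$, let $k\ge1$ be least with $w^k(y)\in S$, and send $y$ to $w^{k-1}(y)\in w^{-1}(S)$. Composing this map with $w$ gives the first return map, which is a reduction as in the proof of Proposition~\ref{prop:small}. So $S\setminus W\leB w^{-1}(S)$, and $S\lesssim w^{-1}(S)$.
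\end{proof}

The small pieces form a $\sigma$-ideal in the $\sigma$-algebra of pieces of $T$. Let $\B$ be the quotient, a $\sigma$-complete Boolean algebra. Two pieces with the same image in $\B$ are $\approx$-equivalent, so $\approx$ makes sense on $\B$. Up to $\approx$, a countable disjoint join in $\B$ is a direct sum.

Let $u\colon T\to T$ be the union of a reduction of $nE$ to $nF$ and a reduction of $nF$ to $nE$. Let $\sigma\colon T\to T$ add $1$ modulo $n$ to the first coordinate. For $w\in\{u,\sigma\}$, the map $S\mapsto w^{-1}(S)$ induces an endomorphism of $\B$. It is well defined and injective by Claim~\ref{claim:recurrence}, and it is surjective by Lemma~\ref{lem:separation}. Let $\Lambda=\{\gamma_k:k\in\N\}$ be the group generated by these two automorphisms. By Claim~\ref{claim:recurrence},
\[
\gamma s\approx s\qquad\text{for all }\gamma\in\Lambda,\ s\in\B.
\]

Let $a,b\in\B$ be the images of $\{0\}\times X$ and $\{0\}\times Y$. We compare them by the usual exhaustion. Put
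\[
a_k=\Big(a-\bigvee_{i<k}a_i\Big)\wedge\gamma_k^{-1}\Big(b-\bigvee_{i<k}\gamma_ia_i\Big),
\qquad a'=a-\bigvee_ka_k,\qquad b'=b-\bigvee_k\gamma_ka_k .
\]
The $a_k$ are pairwise disjoint, and so are the $\gamma_ka_k$. Also $a'\wedge\gamma_k^{-1}b'\le a'\wedge a_k=0$ for all $k$. Thus $c=\bigvee_k\gamma_ka'$ is $\Lambda$-invariant and disjoint from $b'$. It follows that
\[
c\wedge(a-a')=\bigvee_k(c\wedge a_k)\approx\bigvee_k(c\wedge\gamma_ka_k)=c\wedge b .
\]
By invariance under $\sigma$, the parts of $c$ in $n\times X$ and in $n\times Y$ are $\approx$-equivalent to $n(c\wedge a)$ and $n(c\wedge b)$, respectively. By invariance under $u$, these two parts are $\approx$-equivalent to each other. Therefore
\[
n(c\wedge a)\approx n\big(c\wedge(a-a')\big).
\]

Choose pieces $K,A'$ of $E$ representing $c\wedge(a-a')$ and $a'$. Since $a'\le c$, the last display gives a small $H$ with $A'\oplus nK\leB nK\oplus H$. Adding $n(X\setminus K)$ to both sides gives the second inequality in
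\[
A'\oplus nF\leB A'\oplus nE\leB nE\oplus H\leB nF\oplus H\leB nF .
\]
So $A'$ is small by Proposition~\ref{prop:small}, that is, $a'=0$. Then $a\approx\bigvee_k\gamma_ka_k\le b$. Hence there is a small $H'$ with $E\leB F\oplus H'\leB F$. This completes the proof of Theorem~\ref{thm:division}.

\section{From reductions to uniformizations}\label{sec:transfer}

\subsection{A rigid family}

Let $\Gamma=\mathrm{SL}_3(\Z)$. This group has property (T), is residually finite, and has no nontrivial finite normal subgroup. Let $I=(0,1/2)$. For $x\in I$, let $\mu_x$ be the product measure on $2^\Gamma$ with weights $x,1-x$. The shift action on $(2^\Gamma,\mu_x)$ is mixing and essentially free. We will use the following three results.

\begin{thm}\label{thm:cited}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item \textup{(Popa \cite{Po})} For every measurable cocycle $c\colon\Gamma\times2^\Gamma\to\Gamma$ of the shift on $(2^\Gamma,\mu_x)$, there are a homomorphism $\theta\colon\Gamma\to\Gamma$ and a Borel map $b\colon2^\Gamma\to\Gamma$ with $c(\gamma,z)=b(\gamma z)^{-1}\theta(\gamma)b(z)$ almost everywhere.
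\item \textup{(Prasad \cite{Pr})} Every injective endomorphism of $\Gamma$ is an automorphism.
\item \textup{(Bowen \cite{B})} If the shifts on $(2^\Gamma,\mu_x)$ and $(2^\Gamma,\mu_{x'})$ are isomorphic, then their base entropies are equal. In particular $x=x'$, for $x,x'\in I$.
\end{enumerate}
\end{thm}

By the Farrell--Varadarajan ergodic decomposition theorem \cite[Theorem~3.3]{KMi}, there are an invariant Borel set $Z\subseteq2^\Gamma$ on which $\Gamma$ acts freely and an invariant Borel map $\pi\colon Z\to I$ with the following property. For each $x\in I$, the set $Z_x=\pi^{-1}(x)$ is $\mu_x$-conull, and $\mu_x$ is the only invariant probability measure on it. Let $R$ be the orbit equivalence relation on $Z$.

\begin{lem}\label{lem:rigid}
Let $x\in I$, let $C,C'\subseteq Z_x$ be $\mu_x$-conull pieces of $R$, and let $h,h'$ be Borel reductions of $C,C'$ to $R$. Then:
\begin{enumerate}[label=(\arabic*)]
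\item $h(z)\in Z_x$ for $\mu_x$-almost every $z$;
\item there are $z\in C$ and $z'\in C'$ with $h(z)\mathrel R h'(z')$.
\end{enumerate}
\end{lem}

\begin{proof}
By ergodicity, $\pi\circ h$ has a constant value $x'$ almost everywhere. As the action on $Z$ is free, the equation $h(\gamma z)=c(\gamma,z)h(z)$ defines a cocycle. Take $\theta,b$ as in Theorem~\ref{thm:cited}(1) and put $g(z)=b(z)h(z)$. On a conull piece $C_0\subseteq C$, the map $g$ is a reduction into $Z_{x'}$ and satisfies $g(\gamma z)=\theta(\gamma)g(z)$.

If $\ker\theta$ were infinite, it would act ergodically, so $g$ would be almost everywhere constant. This is impossible, since $g$ is a reduction and orbits are null. So $\ker\theta$ is finite, hence trivial, and $\theta$ is an automorphism.

The map $g$ is injective on $C_0$. Indeed, if $g(z)=g(z')$, then $z'=\gamma z$ for some $\gamma$, and $\theta(\gamma)$ fixes $g(z)$, so $\gamma=1$. Moreover $g_*\mu_x$ is an invariant probability measure on $Z_{x'}$, so it equals $\mu_{x'}$. Thus $g$ is an isomorphism of the shift on $(2^\Gamma,\mu_x)$ with the shift on $(2^\Gamma,\mu_{x'})$ twisted by $\theta$. The twist is undone by relabeling coordinates, so $x=x'$ by Theorem~\ref{thm:cited}(3). This proves (1).

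We have also shown that the saturation of $h(C)$ contains the $\mu_x$-conull set $g(C_0)$. The same applies to $h'$, so the two saturations meet. This proves (2).
\end{proof}

\subsection{Equivalence relations over analytic sets}

Let $V$ be a standard Borel space and let $P\subseteq I\times V$ be analytic. A \tb{cover} of $P$ is a standard Borel space $\tilde P$ together with a Borel surjection $\rho\colon\tilde P\to P$. Given a cover, define a Borel equivalence relation $R[\tilde P]$ on
\[
\{(z,p)\in Z\times\tilde P:\rho(p)\in\{\pi(z)\}\times V\}
\]
by declaring $(z,p)$ and $(z',p')$ equivalent when $zRz'$ and $\rho(p)=\rho(p')$. It reduces to the product of $R$ with equality on $V$, so it is reducible to countable.

For $s=(x,v)\in P$, the \tb{slot} $s$ is the piece $Z_x\times\rho^{-1}(s)$. Two points of the same slot are equivalent exactly when their first coordinates are. A countable direct sum of relations of this form is again of this form, over the disjoint union of the spaces $V$. When $V$ is a single point, we regard $P$ as a subset of $I$.

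The next lemma is the step taken from \cite{KW}, with injectivity supplied by Lemma~\ref{lem:rigid}.

\begin{lem}\label{lem:slots}
Let $\tilde P,\tilde Q$ be covers of analytic sets $P\subseteq I\times A$ and $Q\subseteq I\times V$, and let $h$ be a Borel reduction of $R[\tilde P]$ to $R[\tilde Q]$. There is an injection $\tau\colon P\to Q$, which has analytic graph and preserves the coordinate in $I$, such that whenever $\rho(p)=(x,a)$,
\[
h(z,p)\text{ lies in the slot }\tau(x,a)\text{ for $\mu_x$-almost every }z.
\]
\end{lem}

\begin{proof}
Let $\rho(p)=(x,a)$. The slot containing $h(z,p)$ is an invariant Borel function of $z\in Z_x$, and this function depends only on $(x,a)$, not on $p$. By ergodicity it is constant on a conull piece $C$. Let $\tau(x,a)$ be its value there.

On $C$, the first coordinate of $h(z,p)$ is a reduction to $R$. So $\tau(x,a)\in\{x\}\times V$ by Lemma~\ref{lem:rigid}(1). Suppose that $\tau(x,a)=\tau(x,a')$, and let $\rho(p')=(x,a')$. By Lemma~\ref{lem:rigid}(2) there are $z,z'$ such that $h(z,p)$ and $h(z',p')$ are equivalent. Since $h$ is a reduction, $a=a'$.

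Finally, $\tau(x,a)=t$ if and only if there is $p$ with $\rho(p)=(x,a)$ such that $h(z,p)$ lies in the slot $t$ for $\mu_x$-almost every $z$. Measure quantifiers preserve Borel sets \cite[17.25]{K}, so this condition is analytic.
\end{proof}

The analytic sets we use are complements of the following diagonal sets.

\begin{lem}\label{lem:diagonal}
For every standard Borel space $V$ there is a $\bm{\Pi^1_1}$ set $U\subseteq I\times V$, all of whose sections $U_x$ have at most one element, with the following property. For every Borel $S\subseteq I\times V$ there is $x\in I$ such that either $S_x=U_x=\emptyset$, or $U_x=\{v\}$ for some $v\in S_x$.
\end{lem}

\begin{proof}
Let $\mathcal U\subseteq I\times(I\times V)$ be universal for the $\bm{\Pi^1_1}$ subsets of $I\times V$, and let $D=\{(x,v):(x,x,v)\in\mathcal U\}$. By the Novikov--Kond\^o theorem \cite[36.14]{K}, there is a $\bm{\Pi^1_1}$ set $U\subseteq D$ containing exactly one point of each nonempty section of $D$. Given $S$, choose $x$ with $S=\mathcal U_x$. Then $D_x=S_x$.
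\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}

By the Lusin--Novikov theorem \cite[18.10]{K}, there are Borel maps $g_k\colon A\to V$ with $G_a=\{g_k(a):k\in\N\}$. Let $U$ be as in Lemma~\ref{lem:diagonal}, let $Q=(I\times V)\setminus U$, and fix a cover $\rho\colon\tilde Q\to Q$. Put
\[
\tilde P=\{(x,a,(w_k)_k)\in I\times A\times\tilde Q^\N:\forall k\ \rho(w_k)=(x,g_k(a))\}.
\]
Projection to the first two coordinates makes $\tilde P$ a cover of
\[
P=\{(x,a):G_a\cap U_x=\emptyset\}.
\]
Let $E=R[\tilde P]$ and $F=R[\tilde Q]$.

Suppose first that $\varphi$ is a Borel $(m,n)$-matching. Given a point $(i,z,(x,a,(w_k)_k))$ of $mE$, write $\varphi(i,a)=(i',v)$, take the least $k$ with $g_k(a)=v$, and send the point to $(i',z,w_k)$. As $\varphi$ is injective, this is a Borel reduction of $mE$ to $nF$.

Suppose conversely that $mE\leB nF$. Lemma~\ref{lem:slots} gives an injection
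\[
\tau\colon\{(x,i,a):i<m,\ (x,a)\in P\}\to\{(x,i',v):i'<n,\ (x,v)\in Q\}
\]
which has analytic graph and preserves $x$. Being the graph of a partial injection that preserves $x$ is a $\bm{\Pi^1_1}$ on $\bm{\Sigma^1_1}$ property. So by the First Reflection Theorem \cite[35.10]{K}, $\tau$ extends to such a partial injection $\bar\tau$, from $I\times m\times A$ to $I\times n\times V$, with Borel graph. Define
\[
S=\{(x,v):\exists i,a,i'\ \big(\bar\tau(x,i,a)=(x,i',v)\text{ and }v\notin G_a\big)\}.
\]
As $\bar\tau$ is injective, $S$ is a countable-to-one projection of a Borel set, so it is Borel. Let $x$ be given by Lemma~\ref{lem:diagonal} for this $S$. There are two cases.

\tb{Case 1:} $U_x=\{v\}$ with $v\in S_x$. Choose $i,a,i'$ witnessing that $v\in S_x$. Since $v\notin G_a$, we have $G_a\cap U_x=\emptyset$, so $(x,a)\in P$. Then $\tau(x,i,a)$ is defined and equals $(x,i',v)$. Hence $(x,v)\in Q$, contradicting $v\in U_x$.

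\tb{Case 2:} $S_x=U_x=\emptyset$. Then $(x,a)\in P$ for all $a\in A$. So the equation $\bar\tau(x,i,a)=(x,\varphi(i,a))$ defines a Borel injection $\varphi\colon m\times A\to n\times V$. Since $S_x=\emptyset$, it is an $(m,n)$-matching of $G$.

This completes the proof of Theorem~\ref{thm:transfer}.

\section{The counterexamples}

\subsection{Proof of Theorem~\ref{thm:multiples}}\label{subsec:multiples}

If $m_jE\leB n_jF$ for all $j$, then (b) implies (a), by adding these inequalities. So by Theorem~\ref{thm:transfer} it is enough to prove the following.

\begin{prop}
There is a Borel set $G\subseteq A\times V$ with nonempty countable sections which has a Borel $(m_j,n_j)$-matching for every $j\in J$, and such that (b) holds whenever $m,n$ are finite and $G$ has a Borel $(m,n)$-matching.
\end{prop}

\begin{proof}
Let $L_j=\{j\}\times m_j$ and $M_j=\{j\}\times n_j$, and put $L=\bigcup_jL_j$ and $M=\bigcup_jM_j$. A \tb{label} is a pair $(e,f)\in\bigcup_j(L_j\times M_j)$. We call $e$ its \tb{left port} and $f$ its \tb{right port}. A \tb{ported tree} is a countable tree whose vertices are divided into left and right ones, in which each edge joins a left vertex to a right vertex and carries a label, and such that:
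\begin{enumerate}[label=(\roman*)]
\item at each left vertex, every $e\in L$ is the left port of exactly one edge;
\item at each right vertex, every $f\in M$ is the right port of exactly one edge.
\end{enumerate}
A rooted ported tree is determined up to isomorphism by the side of its root and the set of label sequences read along non-backtracking paths from the root. With this coding, the isomorphism types of ported trees rooted at a left vertex form a standard Borel space $A$. Those rooted at a right vertex form a standard Borel space $V$.

Given $e\in L$ and $a\in A$, let $(e,f)$ be the label of the edge at the root of $a$ with left port $e$. Let $v\in V$ be obtained by moving the root across this edge, and put $\iota(e,a)=(f,v)$. Then $\iota\colon L\times A\to M\times V$ is a Borel bijection, whose inverse moves the root back. Define
\[
G=\{(a,v):\exists e,f\ \iota(e,a)=(f,v)\}.
\]
The restriction of $\iota$ to $L_j\times A$ takes values in $M_j\times V$, so it is a Borel $(m_j,n_j)$-matching of $G$.

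Now let $\varphi$ be a Borel $(m,n)$-matching, with $m,n$ finite. Fix an enumeration of $L$. Assign to each $(i,a)\in m\times A$ the first $e\in L$ such that $\iota(e,a)$ and $\varphi(i,a)$ have the same $V$-coordinate. Let $\omega(e,a)$ be the number of $i<m$ such that $e$ is assigned to $(i,a)$. In any ported tree, give an edge the \tb{weight} $\omega(e,a)$, where $e$ is its left port and $a$ is the tree rooted at its left end.

The weights at a left vertex sum to $m$. The weights at a right vertex sum to at most $n$. To see this, let $v$ be the tree rooted at that vertex. Its edges correspond to the distinct pairs $\iota^{-1}(f,v)$, $f\in M$. Their weights therefore count disjoint subsets of $\varphi^{-1}(n\times\{v\})$.

For each label $(e,f)$, consider the following game. Two players, Left and Right, build a ported tree around an initial edge labeled $(e,f)$. In round $k\ge1$, Left labels all edges at distance $k$ from the initial edge that lie on the side of its left end. Then Right does the same on the other side. Here edges adjacent to the initial edge have distance $1$, and a move consists of choosing the opposite port for every unused port at the outermost vertices.

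The weight of the initial edge is a Borel function of the play, with values in $\{0,\dots,m\}$. Let $t(e,f)$ be the largest $t$ such that Left has a strategy making this weight at least $t$. By Borel determinacy, which holds for arbitrary sets of moves \cite[20.5]{K}, Right has a strategy making it at most $t(e,f)$. Put
\[
t_j=\max_{e\in L_j}\ \min_{f\in M_j}\ t(e,f).
\]
We check that these numbers witness (b).

For each $j$ and $e\in L_j$, choose $f(e)\in M_j$ with $t(e,f(e))\le t_j$. Start with a left vertex whose edges are labeled $(e,f(e))$, $e\in L$. Beyond each of these edges, build the tree by following Right's strategy in the corresponding game. This can be done for all $e$ at once, one round at a time. Indeed, the first $k$ moves of Left in any one of these games consist of the other initial edges and the first $k-1$ moves of Right in the other games. In the resulting ported tree, the initial edge with left port $e\in L_j$ has weight at most $t_j$. Hence $m\le\sum_jt_jm_j$.

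Next, for each $j$ choose $e_j\in L_j$ with $t(e_j,f)\ge t_j$ for all $f\in M_j$. Start with a right vertex whose edges are labeled $(e_j,f)$, for $j\in J$ and $f\in M_j$. Beyond each of them, follow Left's strategy in the corresponding game. Again this can be done one round at a time, since the $k$-th move of Left depends only on the first $k-1$ moves of Right. In the resulting ported tree, the initial edge with right port $f\in M_j$ has weight at least $t_j$. Hence $\sum_jt_jn_j\le n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}\label{subsec:order}

Parts (1) and (2) both come from the next lemma.

\begin{lem}\label{lem:interpolant}
Let $K$ be countable and let $(P_k)_{k\in K}$ be analytic sets with union $I$. Fix covers $\tilde P_k$ and put $E_k=R[\tilde P_k]$. Suppose that $H$ satisfies
\[
E_k\leB H\ \text{ for all }k,\qquad H\leB R,\qquad H\leB\bigoplus_kE_k .
\]
Then there is a Borel map $\kappa\colon I\to K$ with $x\in P_{\kappa(x)}$ for all $x$.
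\end{lem}

\begin{proof}
Fix Borel reductions $h_k$ of $E_k$ to $H$, $g$ of $H$ to $R$, and $g'$ of $H$ to $\bigoplus_kE_k$. The slots of $\bigoplus_kE_k$ are the pairs $(x,k)$ with $x\in P_k$. So Lemma~\ref{lem:slots}, applied to $g'\circ h_k$, gives a map $\kappa_k\colon P_k\to K$ with analytic graph such that $x\in P_{\kappa_k(x)}$.

We claim that these maps are compatible. Let $x\in P_k\cap P_l$, and choose $p\in\tilde P_k$ and $p'\in\tilde P_l$ above $x$. There is a conull piece $C\subseteq Z_x$ on which $g'(h_k(z,p))$ lies in the slot $(x,\kappa_k(x))$. Likewise there is one, $C'$, on which $g'(h_l(z,p'))$ lies in the slot $(x,\kappa_l(x))$. By Lemma~\ref{lem:rigid}(2), there are $z\in C$ and $z'\in C'$ with
\[
g(h_k(z,p))\mathrel R g(h_l(z',p')).
\]
Then $h_k(z,p)$ and $h_l(z',p')$ are $H$-equivalent, so $g'$ sends them to the same slot. Thus $\kappa_k(x)=\kappa_l(x)$.

The union $\kappa=\bigcup_k\kappa_k$ is a function on $I$ with analytic graph, so it is Borel.
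\end{proof}

Note that $R$ and $\bigoplus_kE_k$ are always upper bounds for the $E_k$. Let $U\subseteq I\times K$ be as in Lemma~\ref{lem:diagonal}.

For (1), take $K=\{0,1\}$ and $P_k=\{x:k\notin U_x\}$. For (2), take $K=\N$ and $P_k=\{x:U_x\subseteq\{0,\dots,k-1\}\}$. In the latter case the $P_k$ increase, so we may choose increasing covers, and then $E_k\leB E_{k+1}$.

In both cases the $P_k$ are analytic, and their union is $I$ because each $U_x$ has at most one element. Given any Borel $\kappa\colon I\to K$, Lemma~\ref{lem:diagonal} applied to the graph of $\kappa$ yields $x$ with $U_x=\{\kappa(x)\}$, and then $x\notin P_{\kappa(x)}$. So there is no $H$ as in Lemma~\ref{lem:interpolant}. This proves (1), with $F_0=R$ and $F_1=E_0\oplus E_1$. It also proves (2), since a least upper bound would be such an $H$.

For (3), let $P\subseteq I$ be analytic and not Borel, fix a cover, and put $E=R[\tilde P]$. As $E\leB R$, we have
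\[
E\oplus\aleph_0R\simB\bigoplus_{k\in\N}R .
\]
Refinement would give $E_k,F_k$ with $E\simB\bigoplus_kE_k$ and $R\simB E_k\oplus F_k$ for all $k$. Let $h_k$ be a Borel reduction of $R$ to $E_k\oplus F_k$. Let $D_k$ be the Borel set of those $x\in I$ such that $h_k$ sends $\mu_x$-almost every point to the summand $E_k$. We show that $P=\bigcup_kD_k$, which is a contradiction.

If $x\in D_k$, then a conull piece of $Z_x$ reduces to $E_k$, hence to $E$. Composing with $(z,p)\mapsto z$ gives a reduction to $R$ with range in $\pi^{-1}(P)$. So $x\in P$ by Lemma~\ref{lem:rigid}(1).

If $x\in P$, then $Z_x\leB E\leB\bigoplus_kE_k$. By ergodicity, a conull piece of $Z_x$ reduces to a single $E_k$. Suppose that $x\notin D_k$. By ergodicity again, $h_k$ reduces a conull piece of $Z_x$ to $F_k$. Compose both maps with one reduction of $E_k\oplus F_k$ to $R$. The two resulting reductions have no equivalent values, contrary to Lemma~\ref{lem:rigid}(2). So $x\in D_k$.

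This completes the proof of Theorem~\ref{thm:order}.

\begin{thebibliography}{BCG+}

\bibitem[AK]{AK} S. Adams and A. S. Kechris, Linear algebraic groups and countable Borel equivalence relations, \emph{J. Amer. Math. Soc.} \textbf{13} (2000), 909--943.

\bibitem[B]{B} L. Bowen, Measure conjugacy invariants for actions of countable sofic groups, \emph{J. Amer. Math. Soc.} \textbf{23} (2010), 217--245.

\bibitem[BCG+]{BCG} S. Brandt, Y.-J. Chang, J. Greb\'ik, C. Grunau, V. Rozho\v{n} and Z. Vidny\'anszky, Local problems on trees from the perspectives of distributed algorithms, finitary factors, and descriptive combinatorics, in \emph{Innovations in Theoretical Computer Science (ITCS)}, 2022.

\bibitem[H]{H} G. Hjorth, Bi-Borel reducibility of essentially countable Borel equivalence relations, \emph{J. Symbolic Logic} \textbf{70} (2005), 979--992.

\bibitem[K]{K} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

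\bibitem[KM]{KM} A. S. Kechris and H. L. Macdonald, Borel equivalence relations and cardinal algebras, \emph{Fund. Math.} \textbf{235} (2016), 183--198.

\bibitem[KMi]{KMi} A. S. Kechris and B. D. Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Mathematics 1852, Springer, 2004.

\bibitem[KW]{KW} A. S. Kechris and M. Wolman, Invariant uniformization, arXiv preprint, 2024.

\bibitem[L]{L} M. Laczkovich, Closed sets without measurable matching, \emph{Proc. Amer. Math. Soc.} \textbf{103} (1988), 894--896.

\bibitem[M]{M} A. S. Marks, A determinacy approach to Borel combinatorics, \emph{J. Amer. Math. Soc.} \textbf{29} (2016), 579--600.

\bibitem[Po]{Po} S. Popa, Cocycle and orbit equivalence superrigidity for malleable actions of $w$-rigid groups, \emph{Invent. Math.} \textbf{170} (2007), 243--295.

\bibitem[Pr]{Pr} G. Prasad, Discrete subgroups isomorphic to lattices in semisimple Lie groups, \emph{Amer. J. Math.} \textbf{98} (1976), 241--261.

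\bibitem[Ta]{Ta} A. Tarski, \emph{Cardinal Algebras}, Oxford University Press, 1949.

\bibitem[Th1]{Th1} S. Thomas, Some applications of superrigidity to Borel equivalence relations, in \emph{Set Theory: The Hajnal Conference}, DIMACS Series 58, Amer. Math. Soc., 2002, 129--134.

\bibitem[Th2]{Th2} S. Thomas, Popa superrigidity and countable Borel equivalence relations, \emph{Ann. Pure Appl. Logic} \textbf{158} (2009), 175--189.

\end{thebibliography}

\end{document}
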